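\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Cc}{\mathscr M}
\newcommand{\ba}{\mathbf a}
\newcommand{\e}{\mathbf e}
\newcommand{\Df}{\mathsf D}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\overline d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Jets of the spectral cocycle]{Jets of the spectral cocycle and local dimensions of spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

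\begin{abstract}
Bufetov and Solomyak expressed the lower local dimension of spectral measures of translation flows through a Lyapunov exponent of the spectral cocycle, provided this dimension is less than two. We remove the restriction and also compute the upper local dimension. At every frequency, both are given by pointwise exponents of the cocycle induced on jets modulo coboundaries. For non-constant cylindrical functions both dimensions are finite everywhere and at most $4$ outside a discrete set; the constant $4$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the mass that spectral measures of translation flows and substitution systems give to short intervals. Bufetov and Solomyak \cite{BS20} introduced the spectral cocycle and proved that the lower local dimension of the spectral measure of a cylindrical function equals $2-2\chi^+/\lam$. Here $\chi^+$ is the upper Lyapunov exponent of a vector determined by the function and the frequency, and $\lam$ is the exponent of the renormalization. Their formula requires $\chi^+>0$. For $\chi^+\le0$ they obtain only the lower bound $2$, and the upper local dimension is left undetermined.

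We compute both local dimensions, at every frequency and with no condition on the sign of the exponents; see \eqref{main} below. The formula of \cite{BS20} cannot be extended as it stands, because two functions with the same vector may have different local dimensions (Example~\ref{ex}). One has to let the cocycle act on jets with respect to the frequency, and to divide by the jets of coboundaries.

We also confine both dimensions to an explicit interval centered at an even integer, see \eqref{band}. This gives a reverse H\"older inequality, with the sharp exponent $4$, for typical translation flows and interval exchanges. A version of the dimension formula is proved for $S$-adic systems under a single growth assumption.

\section{Background}

We write $\e(t)=e^{2\pi it}$ and $B(\om,r)=(\om-r,\om+r)$. The symbol $\|\cdot\|$ denotes the maximum norm on $\C^m$ or the corresponding operator norm.

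\subsection{$S$-adic systems and suspension flows}
Let $\ba=(\zeta_n)_{n\ge1}$ be a sequence of substitutions on $\Ak=\{1,\dots,m\}$, $m\ge2$, such that for each $n$ every letter occurs in some word $\zeta_n(a)$. Put $\zeta^{[n]}=\zeta_1\circ\dots\circ\zeta_n$. The space $X_\ba$ consists of the two-sided sequences all of whose subwords occur in words $\zeta^{[n]}(a)$. As in \cite{BS20}, we assume that $\ba$ is \emph{recognizable}: for each $n$, every $x\in X_\ba$ has a unique desubstitution by $\zeta^{[n]}$ to the space defined by $(\zeta_j)_{j>n}$.

Fix a shift-invariant probability measure on $X_\ba$ and a vector $\vec s\in\R^m_+$. Let $h_t$ be the suspension flow with roof function $s_{x_0}$, and let $\widetilde\mu$ be its invariant probability measure. The words $\zeta^{[n]}(a)$ cut each orbit into \emph{tiles of level $n$} and type $a$. Their lengths form a vector $\vec s^{\,(n)}$, whose least and greatest entries are denoted by $\ell_n$ and $L_n$. The points at which a tile of level $n$ begins form a compact set $B_n$, and $B_{n+1}\subset B_n$. Two points \emph{agree on $[-R,R]$} if their orbits have the same tiling of level $0$ during this time interval.

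\subsection{Symbolic representation of translation flows}\label{sec-coding}
Let $\nu$ be a probability measure on a component of a stratum of Abelian differentials, invariant and ergodic under the Teichm\"uller flow. We use the coding of \cite[Sections 2.4 and 6.5]{BS20}; see \cite{Vi} for interval exchanges.

For $\nu$-a.e.\ surface the vertical flow is ergodic, and is the suspension with roof vector $\vec s$ over an exchange $T$ of half-open intervals $I_a\subset[0,1)$. The exchange has an irreducible permutation and satisfies Keane's condition. Rauzy--Veech induction, with its steps grouped into blocks, gives nested intervals $I^{(n)}$ with left endpoint $0$ and first return maps $T_n$. The word $\zeta_n(a)$ is the $T_{n-1}$-itinerary of the $a$-th interval of $T_n$ until its return to $I^{(n)}$. For any such $T$ we call $\ba$ a \emph{Rauzy--Veech sequence}. It is recognizable, and $X_\ba$ is the closure of the set of itineraries of $T$.

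The following conditions of \cite{BS20} hold almost surely.

\smallskip
{\bf (A1$'$)} A fixed block of substitutions with a strictly positive matrix occurs between the positions $(1-\eps)n$ and $n$, for every $\eps>0$ and all large $n$.

{\bf (A2)} The limit $\lam=\lim\frac1n\log\max_a|\zeta^{[n]}(a)|$ exists and is finite.
\smallskip

\noindent Moreover $\lam>0$, since the block occurs with positive frequency.

\subsection{Cylindrical functions and local dimensions}
A function is \emph{cylindrical} if $f(x,t)=\psi_{x_0}(t)$, with bounded Borel functions $\psi_a$ on $[0,s_a)$. The Lipschitz condition of \cite{BS20} will not be needed. The spectral measure is defined by $\langle f\circ h_t,f\rangle=\int\e(\tau t)\,d\sigma_f(\tau)$. Its local dimensions, with values in $[0,\infty]$, are
$$
\dl(\sigma_f,\om)=\liminf_{r\to0}\frac{\log\sigma_f(B(\om,r))}{\log r},\qquad
\du(\sigma_f,\om)=\limsup_{r\to0}\frac{\log\sigma_f(B(\om,r))}{\log r}.
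$$
When they coincide we write $d(\sigma_f,\om)$.

\section{Statement of main results}

\subsection{The spectral cocycle on jets}
For a substitution $\zeta$ with $\zeta(a)=u_1u_2\dots$ and $\xi\in\R^m$, let
$$
\Cc_\zeta(\xi)_{a,b}=\sum_{j:\,u_j=b}\e(-\xi_{u_1}-\dots-\xi_{u_{j-1}}).
$$
The spectral cocycle of \cite{BS20}, along the line $\R\vec s$, is
$$
\Cc_n(\tau)=\Cc_{\zeta^{[n]}}(\tau\vec s)=M_n(\tau)\cdots M_1(\tau),\qquad M_n(\tau)=\Cc_{\zeta_n}(\tau\vec s^{\,(n-1)}).
$$
For a Rauzy--Veech sequence $|\det M_n(\tau)|\equiv1$. Consider the entire functions
$$
z(\tau)=\big(\widehat\psi_a(\tau)\big)_{a\in\Ak},\qquad c(\tau)=\big(1-\e(-\tau s_a)\big)_{a\in\Ak},
$$
where $\widehat\psi(\tau)=\int\psi(t)\e(-\tau t)\,dt$, and put $z_n=\Cc_nz$, $c_n=\Cc_nc$. If a tile of level $n$ and type $a$ begins at $y$, then
\begin{equation}\label{zn}
z_{n,a}(\tau)=\int_0^{s^{(n)}_a}\e(-\tau t)f(h_ty)\,dt,\qquad c_{n,a}(\tau)=1-\e(-\tau s_a^{(n)}).
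\end{equation}
The second formula is a telescoping sum. It says that $c$ is the invariant section found by Rajabzadeh and Safaee \cite{RS25}. We think of the multiples of $c$ as coboundaries.

Fix $\om\in\R$. For a smooth scalar, vector or matrix function $F$ let
$$
|F|_{n,K}=\max_{0\le k\le K}e^{-k\lam n}\|F^{(k)}(\om)\|.
$$
This is the size of the $K$-jet of $F$ in the variable $e^{\lam n}(\tau-\om)$. In these variables the matrices $M_n$ act on $K$-jets as a block triangular cocycle of dimension $m(K+1)$, with diagonal blocks $e^{-k\lam}M_n(\om)$. The jets of multiples of $c_n$ form an invariant subbundle.

\begin{defi}
With $g$ ranging over the polynomials in $\tau$, let
$$
Q_{n,K}=\min_g|z_n-gc_n|_{n,K}
$$
be the norm of the jet of $z_n$ in the quotient. Put
$$
\chi_f^+(\om)=\sup_K\,\limsup_{n\to\infty}\frac1n\log Q_{n,K},\qquad
\chi_f^-(\om)=\sup_K\,\liminf_{n\to\infty}\frac1n\log Q_{n,K}.
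$$
We also use the exponents obtained when $g$ is independent of $n$:
$$
\beta_K=\inf_g\,\limsup_{n\to\infty}\frac1n\log|z_n-gc_n|_{n,K}.
$$
\end{defi}

\subsection{Statement of results}
In the next three theorems $\nu$ is as in Section~\ref{sec-coding}. The assertions hold on a set of surfaces of full $\nu$-measure that depends neither on $f$ nor on $\om$.

\begin{theorem}\label{th1}
For every cylindrical function $f$ and every $\om\in\R$,
\begin{equation}\label{main}
\dl(\sigma_f,\om)=2-\frac{2\chi_f^+(\om)}{\lam},\qquad \du(\sigma_f,\om)=2-\frac{2\chi_f^-(\om)}{\lam}.
\end{equation}
\end{theorem}

For the lower dimension we can say which order of jets is enough.

\begin{theorem}\label{th2}
For every cylindrical function $f$, every $\om\in\R$ and every $K\ge0$,
\begin{equation}\label{finite}
\min\{\dl(\sigma_f,\om),\,2K+2\}=\min\Big\{2-\frac{2\beta_K}{\lam},\,2K+2\Big\}.
\end{equation}
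\end{theorem}

Since $c_n(\om)$ is bounded, the case $K=0$ is exactly \cite[Theorem 3.6]{BS20}.

Let $Z_f$ be the set of real $\tau$ at which $z(\tau)$ and $c(\tau)$ are linearly dependent. Let $k_f(\om)$ be the largest order of vanishing of $z-gc$ at $\om$, over all polynomials $g$; it is zero for $\om\notin Z_f$. Finally, put
$$
\chi_\om=\limsup_{n\to\infty}\frac1n\log\|\Cc_n(\om)\|\in[0,\lam].
$$

\begin{theorem}\label{th3}
Let $f$ be a cylindrical function that is not a.e.\ constant. Then $Z_f$ is discrete, and for every $\om\in\R$ the number $k=k_f(\om)$ is finite and
\begin{equation}\label{band}
2+2k-\frac{2\chi_\om}{\lam}\le\dl(\sigma_f,\om)\le\du(\sigma_f,\om)\le2+2k+\frac{2\chi_\om}{\lam}.
\end{equation}
For each compact set $E\subset\R\setminus Z_f$ and each $\eps>0$ there is $r_0>0$ such that
\begin{equation}\label{reverse}
\sigma_f(B(\om,r))\ge r^{4+\eps}\qquad\text{for all }\om\in E,\ r<r_0.
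\end{equation}
\end{theorem}

In particular, $\sigma_f$ has full support. If $\chi_\om=0$, the local dimension exists and equals $2+2k_f(\om)$. Outside $Z_f$ one derivative suffices for the lower dimension: $\dl(\sigma_f,\om)=\min\{4,\,2-2\beta_1/\lam\}$. We do not know whether jets of bounded order always suffice for the upper dimension.

Call $\om$ \emph{regular} if the sequence $\Cc_n(\om)$ is Lyapunov regular. This means that $\C^m$ has a basis $v_1,\dots,v_m$ whose upper exponents $\chi_1\ge\dots\ge\chi_m$ add up to zero.

\begin{corollary}\label{cor1}
{\rm (i)} If $\om$ is regular and $f$ is non-constant, then $d(\sigma_f,\om)$ exists and is one of the numbers $2+2k-2\chi_i/\lam$, where $k\ge0$ and $1\le i\le m$.

{\rm (ii)} Let $\nu$ be the Masur--Veech measure. For $\nu$-a.e.\ surface and Lebesgue-a.e.\ $\om$, every $f$ with $\om\notin Z_f$ satisfies $d(\sigma_f,\om)=2-2\beta_0/\lam$. Here $\beta_0$ equals the exponent of the vector $z(\om)$ whenever that exponent is not zero.
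\end{corollary}

Thus the formula of \cite{BS20} remains true for negative exponents at almost every frequency. It does not remain true at every frequency.

\begin{example}\label{ex}
For Masur--Veech almost every surface of genus at least two, $\om=0$ is regular, with $\lam=\chi_1>\chi_2>0$ and $\chi_m=-\lam$, see \cite{Fo02}. There are Lipschitz profiles $\psi_a$ defining cylindrical functions $f_1,f_2$ with the same vector $z(0)\neq0$ and
$$
d(\sigma_{f_1},0)=4,\qquad d(\sigma_{f_2},0)=4-2\chi_2/\lam.
$$
So derivatives cannot be dispensed with, and the upper bound in \eqref{band} is attained with $k=0$. The lower bound is attained at $\om=0$ by every non-constant function of non-zero mean.
\end{example}

\subsection{Higher-level cylindrical functions}
A function is cylindrical of level $j$ if its restriction to a tile of level $j$ depends only on the type of the tile. Such a function is cylindrical for the data $(\zeta_n)_{n>j}$, $\vec s^{\,(j)}$ and $T_j$. These data inherit all the properties used in the proofs. Hence the results above hold at all levels, with the cocycle started at time $j$.

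\section{Suspensions over $S$-adic systems}

The preceding theorems will be derived from results on an individual system. Our basic assumption is the following.

\smallskip
{\bf (H1)} There is $\lam\in(0,\infty)$ such that $\frac1n\log|\zeta^{[n]}(a)|\to\lam$ for every $a\in\Ak$.
\smallskip

\noindent Equivalently, $\ell_n$ and $L_n$ are both $e^{\lam n+o(n)}$. This follows from (A1$'$) and (A2) when $\lam>0$. Neither minimality nor unique ergodicity is assumed.

In this generality coboundaries depend on neighbouring tiles. For $w=a'aa''\in\Ak^3$ let $p_w$ be the $\widetilde\mu$-measure of the union of the tiles of level $n$ and type $a$ that are preceded by $a'$ and followed by $a''$. We call them tiles of type $w$. Define a seminorm on $\C^m$ by
\begin{equation}\label{red}
\|v\|_{n,\tau}^2=\min_{u:\Ak^2\to\C}\ \sum_{w=a'aa''}p_w\big|v_a-u(a'a)+\e(-\tau s_a^{(n)})u(aa'')\big|^2.
\end{equation}
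Constant functions $u$ give $\|v\|_{n,\tau}\le\dist(v,\C c_n(\tau))$. Put
$$
N_n(\om)=\sup\{\|z_n(\tau)\|_{n,\tau}:\ |\tau-\om|<e^{-\lam n}\},\qquad \Theta_\om(r)=\sigma_f(B(\om,r))^{1/2}.
$$

\begin{theorem}\label{th4}
Assume {\rm (H1)}, and let $f$ be cylindrical, $0<\eps<\lam$ and $A>0$. For all large $n$ and all $\om\in\R$,
\begin{equation}\label{twosided}
e^{(\lam-\eps)n}\Theta_\om(e^{-(\lam+\eps)n})\le N_n(\om)\le e^{(\lam+\eps)n}\Theta_\om(e^{-(\lam-\eps)n})+e^{-An}.
\end{equation}
Consequently, at every $\om$,
$$
\dl(\sigma_f,\om)=2-2\limsup_{n\to\infty}\frac{\log N_n(\om)}{\lam n},\qquad
\du(\sigma_f,\om)=2-2\liminf_{n\to\infty}\frac{\log N_n(\om)}{\lam n}.
$$
\end{theorem}

A substitution is \emph{proper} if all its images begin with the same letter and all end with the same letter. Formulas involving only the point $\om$ are obtained under one more assumption.

\smallskip
{\bf (H2)} There are $n'<n$ with $n'/n\to1$ such that, for large $n$, the substitution $\zeta_{n'+1}\circ\dots\circ\zeta_n$ is proper and has a strictly positive matrix.

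\begin{theorem}\label{th5}
Assume {\rm (H1)} and {\rm (H2)}. Then \eqref{finite} holds for all cylindrical $f$, all $\om$ and all $K$. If moreover $|\det M_n(\tau)|\equiv1$ for all $n$, then \eqref{main} holds as well.
\end{theorem}

\begin{theorem}\label{th6}
Let $\ba$ be a Rauzy--Veech sequence satisfying {\rm (H1)} and {\rm (H2)}, and let $\vec s\in\R^m_+$ be arbitrary. For every cylindrical $f$, all $\eps,A>0$, all small $r$ and all $\om\in\R$,
\begin{equation}\label{dual}
\dist(z(\om),\C c(\om))\le r^{-2-\eps}\,\Theta_\om(r)+r^A.
\end{equation}
If $Z_f\ne\R$, then all the conclusions of Theorem~\ref{th3} hold.
\end{theorem}

\begin{corollary}\label{cor2}
For Lebesgue-a.e.\ interval exchange with an irreducible permutation the following holds. Let $\varphi$ be constant on each exchanged interval, but not constant. For every $\eps>0$ there is $C>0$ such that $\sigma_\varphi(J)\ge C^{-1}|J|^{4+\eps}$ for all arcs $J\subset\R/\Z$.
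\end{corollary}

\subsection{Case of a single substitution}
A primitive aperiodic substitution satisfies (H1), with $e^\lam$ its Perron--Frobenius eigenvalue. It satisfies (H2) if one of its powers is proper. Theorem~\ref{th3} has no analogue for general substitutions: the Thue--Morse measure has infinite local dimension at the origin \cite{BG}.

\subsection{Comparison with earlier work}
Following Hof \cite{Hof}, the paper \cite{BS20} uses the Fej\'er kernel, whose quadratic decay limits the method to dimensions below two. For a.e.\ rotation and the indicator of an exchanged interval, Solomyak \cite{So} found by direct computation that the local dimension is $2$ almost everywhere. For Lebesgue-typical frequencies see also \cite[Corollary 6.8]{RS23}.

At the origin, scaling exponents above two for self-similar tilings were predicted in \cite{OSST} and studied rigorously by Baake and Grimm \cite{BG}. Roca Gonz\'alez \cite{Ro} proved general upper bounds for the measure near the origin, in which exponents shifted by one already occur. Shifted exponents also appear in the Ruelle spectrum of pseudo-Anosov maps \cite{FGL}.

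The H\"older estimates of \cite{Fo22,BS21} bound spectral measures from above. The principle that finite local complexity and a spectral gap force periodicity goes back to Szeg\H{o}, see \cite{BSW,KL}; inequality \eqref{reverse} is a polynomial form of it for translation flows.

Twisted cohomology was brought into the subject by Forni \cite{Fo22}, and \eqref{red} is a discrete norm of that kind on the collared tiles of \cite{AP}. Lemma~\ref{jump} below is a quantitative counterpart of the duality behind the symmetry of exponents in \cite{RS25}.

\medskip

Section~\ref{sec-est} compares the spectral measure with $z_n$ at a single scale. The theorems are proved in Section~\ref{sec-proofs}, and the corollaries and the example in Section~\ref{sec-other}.

\section{Spectral estimates}\label{sec-est}

We may assume that $|f|\le1$. Let $\Df$ be the self-adjoint operator with $F\circ h_t=\e(t\Df)F$, so that $\sigma_f$ is the spectral measure of $f$ for $\Df$. The first two lemmas use neither (H1) nor (H2).

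\begin{lemma}\label{upper}
If $r\le1/(2\ell_n)$, then $\Theta_\om(r)\le2m^3\ell_n^{-1}\sup_{\tau\in B(\om,r)}\|z_n(\tau)\|_{n,\tau}$.
\end{lemma}

\begin{proof}
For a bounded compactly supported $\eta$ and $w=a'aa''$, let $F_w[\eta](y)=\sum\eta(-t)$, the sum being over the times $t$ at which the orbit of $y$ enters a tile of type $w$. For another such function $\Psi$ we have $F_w[\Psi*\eta]=\widehat\Psi(\Df)F_w[\eta]$. Also $f=\sum_wF_w[\Psi_a]$, where $\Psi_a$ is the profile of $f$ on a tile of level $n$ and type $a$, and $\widehat\Psi_a=z_{n,a}$.

Take $\eta(t)=\ell_n^{-1}\e(\om t)\mathbf 1_{[0,\ell_n)}(t)$ and write $F_w=F_w[\eta]$. Then $|\widehat\eta|\ge1/2$ on $B(\om,r)$, and
$$
\widehat\eta(\Df)f=\sum_wz_{n,a}(\Df)F_w,\qquad \|F_w\|_2\le p_w^{1/2}/\ell_n.
$$
A junction of two tiles is the end of one and the beginning of the other. Hence, for each $v\in\Ak^2$,
$$
\sum_{w:\,a'a=v}F_w=\sum_{w:\,aa''=v}\e(-s_a^{(n)}\Df)F_w.
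$$
Let $u_\tau$ be the minimizer of least Euclidean norm in \eqref{red} for the vector $z_n(\tau)$; it is a Borel function of $\tau$. Let $R_w(\tau)$ be the resulting expression inside the absolute value in \eqref{red}. On any Borel set $J\subset B(\om,r)$ where $u_\tau$ is bounded, the relations above cancel the terms containing $u_\tau$, and so
$$
\mathbf 1_J(\Df)\widehat\eta(\Df)f=\sum_w(\mathbf 1_JR_w)(\Df)F_w.
$$
Since $p_w^{1/2}|R_w(\tau)|\le\|z_n(\tau)\|_{n,\tau}$, each of the $m^3$ terms has norm at most $\ell_n^{-1}\sup_J\|z_n(\tau)\|_{n,\tau}$. The left side has norm at least $\frac12\sigma_f(J)^{1/2}$. Now let $J$ increase to $B(\om,r)$.
\end{proof}

For the opposite estimate we split $f$ into a part with spectrum near $\tau$ and an almost local coboundary. Let $\mathcal K$ be the class of Schwartz functions whose Fourier transform is supported in $(-1,1)$. It is closed under differentiation and multiplication by $t$. For $\kappa\in\mathcal K$ and $\rho>0$ put
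$$
G^\kappa_{\rho,\tau}(y)=\int_\R\rho\,\kappa(\rho t)\e(-\tau t)f(h_ty)\,dt.
$$
Then $G^\kappa_{\rho,\tau}=\widehat\kappa((\tau-\Df)/\rho)f$, whence
\begin{equation}\label{L2}
\|G^\kappa_{\rho,\tau}\|_2\le\|\widehat\kappa\|_\infty\Theta_\tau(\rho).
\end{equation}
Fix $\kappa_0\in\mathcal K$ with $\int\kappa_0=1$ and $|\widehat\kappa_0|\le1$, and set $\kappa_j(t)=(-2\pi it)^j\kappa_0(t)$. Let $V(t)=\int_t^\infty\kappa_0$ for $t\ge0$ and $V(t)=-\int_{-\infty}^t\kappa_0$ for $t<0$. Define
$$
u_{\rho,\tau}(y)=\int_\R V(\rho t)\e(-\tau t)f(h_ty)\,dt.
$$
Since $V'=\delta_0-\kappa_0$, for every $y$ and $s>0$ we have
\begin{equation}\label{split}
\int_0^s\e(-\tau t)f(h_ty)\,dt=u_{\rho,\tau}(y)-\e(-\tau s)u_{\rho,\tau}(h_sy)+\int_0^s\e(-\tau t)G^{\kappa_0}_{\rho,\tau}(h_ty)\,dt.
\end{equation}
The kernels decay rapidly. Restricting the integrals to $|t|\le R$ therefore changes $G^\kappa_{\rho,\tau}$ and $\partial_\tau^ju_{\rho,\tau}$ by at most
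\begin{equation}\label{tails}
C(\rho R)^{-A}\qquad\text{and}\qquad C\rho^{-1-j}(\rho R)^{-A},
\end{equation}
respectively. Here $A$ is arbitrary, and $C$ depends only on $A$, $j$ and the kernel.

\begin{lemma}\label{lower}
For all $n$, $\tau$ and $\rho,A>0$ we have
$\|z_n(\tau)\|_{n,\tau}\le L_n\Theta_\tau(\rho)+C_A\,\rho^{-1}(\rho\ell_n)^{-A}$.
\end{lemma}

\begin{proof}
At a point of $B_n$, the integral defining $u_{\rho,\tau}$, restricted to $|t|\le\ell_n$, depends only on the types of the two adjacent tiles of level $n$. Use it as the function $u$ in \eqref{red}, and call the resulting expressions $R_w$. Suppose that a tile of type $w$ begins at $y$, and let $s=s_a^{(n)}$. By \eqref{zn}, \eqref{split} and \eqref{tails},
$$
|R_w|\le\delta+\Big(s\int_0^s|G^{\kappa_0}_{\rho,\tau}(h_ty)|^2dt\Big)^{1/2},\qquad\delta=C_A\,\rho^{-1}(\rho\ell_n)^{-A}.
$$
These points $y$ have transverse measure $p_w/s$. Integrating over them and summing over $w$ gives $\sum_wp_w(|R_w|-\delta)_+^2\le L_n^2\|G^{\kappa_0}_{\rho,\tau}\|_2^2$. It remains to use \eqref{L2} and $\sum p_w=1$.
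\end{proof}

In the rest of this section we assume (H1) and (H2).

\begin{lemma}\label{sup}
Let $\kappa\in\mathcal K$ and $\eps,A>0$. For all small $\rho$ and all $\tau$,
$$
\sup_y|G^\kappa_{\rho,\tau}(y)|\le\rho^{-\eps}\Theta_\tau(\rho)+\rho^A.
$$
\end{lemma}

\begin{proof}
Given $n$, choose the least $n_1$ with $n_1'\ge n$ and the least $n_2$ with $n_2'\ge n_1$. Then $n_2/n\to1$. Two consecutive tiles of level $n$ either lie in one tile of level $n_1$, or meet at a junction of that level. In the second case properness shows that the same pair occurs at every such junction. A tile of level $n_2$ contains tiles of level $n_1$ of all types, hence also a junction. So it contains every pair of consecutive tiles of level $n$ that occurs at all. By (H1), the pattern seen on any orbit segment of length $2R$ therefore occurs in every orbit segment of length $R^{1+o(1)}$.

Let $R=\rho^{-1-\eps/2}$ and $R'=\rho^{-1-\eps}$, and omit the subscripts of $G$. For any $y,y'$, some point $h_ty'$ with $0\le t\le R'$ agrees with $y$ on $[-R,R]$. By \eqref{tails},
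$$
|G^\kappa(y)|\le\max_{0\le t\le R'}|G^\kappa(h_ty')|+\rho^A.
$$
The derivative of $\e(-\tau t)G^\kappa(h_ty')$ in $t$ is $-\rho\,\e(-\tau t)G^{\kappa'}(h_ty')$. Thus the square of the maximum is at most
$$
|G^\kappa(y')|^2+2\rho\int_0^{R'}|G^\kappa G^{\kappa'}|(h_ty')\,dt.
$$
By \eqref{L2}, the integral of this over $y'$ is at most $C(1+\rho R')\Theta_\tau(\rho)^2$. The lemma follows.
\end{proof}

Choose a point $y_*\in\bigcap_nB_n$ and put $U_\rho(\tau)=u_{\rho,\tau}(y_*)$.

\begin{lemma}\label{key}
Let $K\ge0$, $A>0$, $0<\eps<\lam$ and $\rho_n=e^{-(\lam-\eps)n}$. For all large $n$,
$$
|z_n-U_{\rho_n}c_n|_{n,K}\le e^{(\lam+\eps)n}\Theta_\om(\rho_n)+e^{-An}.
$$
\end{lemma}

\begin{proof}
Apply \eqref{split} with $\rho=\rho_n$ to a tile of level $n$ and type $a$. By properness, both its endpoints agree with $y_*$ on $[-\ell_{n'},\ell_{n'}]$, and $\rho_n\ell_{n'}=e^{\eps n+o(n)}$. By \eqref{tails}, the first two terms on the right of \eqref{split} equal $U_{\rho_n}c_{n,a}$, up to an error whose norm $|\cdot|_{n,K}$ decays faster than any exponential.

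We have $\partial_\tau^jG^{\kappa_0}_{\rho,\tau}=\rho^{-j}G^{\kappa_j}_{\rho,\tau}$, and $\rho_n^{-1}\le L_n$ for large $n$. Hence the $k$-th derivative at $\om$ of the last term of \eqref{split} is at most
$$
CL_n^{k+1}\max_{j\le k}\,\sup_y|G^{\kappa_j}_{\rho_n,\om}(y)|.
$$
Now apply Lemma~\ref{sup}.
\end{proof}

\section{Proof of the theorems}\label{sec-proofs}

We abbreviate $\dl(\sigma_f,\om)$, $\du(\sigma_f,\om)$, $\Theta_\om$ to $\dl$, $\du$, $\Theta$. Since $\Theta$ is monotone, for every $\theta>0$,
\begin{equation}\label{limits}
\limsup_{n\to\infty}\frac1n\log\Theta(e^{-\theta n})=-\frac{\theta\dl}2,\qquad
\liminf_{n\to\infty}\frac1n\log\Theta(e^{-\theta n})=-\frac{\theta\du}2.
\end{equation}
Under (H1) the following bounds hold for each fixed $k$, uniformly in real $\tau$:
\begin{equation}\label{triv}
\|\Cc_n^{(k)}\|,\ \|z_n^{(k)}\|\le e^{(k+1)\lam n+o(n)},\qquad \|M_n^{(k)}\|,\ \|c_n^{(k)}\|\le e^{k\lam n+o(n)}.
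\end{equation}
Indeed, a tile of level $n$ has length at most $L_n$ and contains at most $L_n/\ell_i$ tiles of level $i$. For the same reason $\|M_n\cdots M_{i+1}\|\le L_n/\ell_i$.

\subsection{Proof of Theorem~\ref{th4}}
The first inequality in \eqref{twosided} is Lemma~\ref{upper} with $r=e^{-(\lam+\eps)n}$. For the second, apply Lemma~\ref{lower} with $\rho=e^{-(\lam-\eps/2)n}$ and a large exponent. For $|\tau-\om|<e^{-\lam n}$ and large $n$ we have $B(\tau,\rho)\subset B(\om,e^{-(\lam-\eps)n})$, as required. The formulas follow from \eqref{limits} on letting $\eps\to0$ and $A\to\infty$. \qed

\smallskip
We record another consequence of Lemma~\ref{upper}. For large $n$ and any scalar function $g$,
\begin{equation}\label{useupper}
e^{(\lam-\eps)n}\Theta(e^{-(\lam+\eps)n})\le\sup\{\|z_n(\tau)-g(\tau)c_n(\tau)\|:\ |\tau-\om|<e^{-(\lam+\eps)n}\}.
\end{equation}

\subsection{Proof of \eqref{finite} in Theorem~\ref{th5}}
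Put $\beta_*=\lam(1-\dl/2)$. It suffices to prove that
$$
\beta_K\le\beta_*\le\max\{\beta_K,-K\lam\}.
$$

\emph{The second inequality.} Fix a polynomial $g$, let $F_n=z_n-gc_n$, and put
$$
b_k=\limsup_{n\to\infty}\frac1n\log\|F_n^{(k)}(\om)\|-k\lam.
$$
Let $k\ge1$ and $b=\max\{b_0,\dots,b_{k-1},(1-k)\lam\}$. Differentiating $F_{n+1}=M_{n+1}F_n$ and using \eqref{triv}, we obtain
\begin{equation}\label{rec}
F_{n+1}^{(k)}(\om)=M_{n+1}(\om)F_n^{(k)}(\om)+E_n,\qquad\|E_n\|\le e^{(k\lam+b)n+o(n)}.
\end{equation}
Since $k\lam+b\ge\lam$, it follows that
$$
\|F_n^{(k)}(\om)\|\le L_n\Big(C+\sum_{i<n}\|E_i\|/\ell_{i+1}\Big)\le e^{(k\lam+b)n+o(n)}.
$$
Thus $b_k\le b$. By induction, every $b_k$ is at most $\beta=\max\{b_0,\dots,b_K,-K\lam\}$.

Taylor's formula of order $j$ and \eqref{triv} now give
$$
\|F_n(\tau)\|\le e^{\beta n+o(n)}+e^{(\lam-j\eps)n+o(n)}\qquad\text{for }|\tau-\om|<e^{-(\lam+\eps)n}.
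$$
Choose $j$ with $\lam-j\eps<\beta$, apply \eqref{useupper} and \eqref{limits}, and let $\eps\to0$. We get $\beta_*\le\beta$. It remains to take the infimum over $g$.

\smallskip
\emph{The first inequality.} For $\dl=0$ it follows from \eqref{triv}. Otherwise fix a non-integer $\alpha\in(0,\dl/2)$. By Lemma~\ref{sup}, $\sup|G^\kappa_{\rho,\om}|=O(\rho^\alpha)$ for each $\kappa\in\mathcal K$. Differentiation under the integral sign gives
$$
\partial_\rho U_\rho^{(j)}(\om)=-\rho^{-j-2}G^{t\kappa_j}_{\rho,\om}(y_*)=O(\rho^{\alpha-j-2}).
$$
For $j<\alpha-1$ the limit $\gamma_j=\lim_{\rho\to0}U_\rho^{(j)}(\om)$ therefore exists. For $j>\alpha-1$ put $\gamma_j=0$. In both cases integration in $\rho$ gives $U_\rho^{(j)}(\om)-\gamma_j=O(\rho^{\alpha-j-1})$.

Let $g$ be the polynomial with $g^{(j)}(\om)=\gamma_j$ for all $j$. Since $e^{-\lam n}\le\rho_n$, we have $|U_{\rho_n}-g|_{n,K}=O(\rho_n^{\alpha-1})$. By Lemma~\ref{key} and \eqref{triv}, for large $n$,
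$$
|z_n-gc_n|_{n,K}\le e^{(\lam+\eps)n}\rho_n^\alpha+e^{-An}+e^{o(n)}\rho_n^{\alpha-1}.
$$
The polynomial $g$ does not depend on $\eps$ or $A$, so $\beta_K\le\lam(1-\alpha)$. Let $\alpha\to\dl/2$. \qed

\subsection{Proof of \eqref{main} in Theorem~\ref{th5}}
Replacing $U_{\rho_n}$ by its Taylor polynomial, we see that the bound of Lemma~\ref{key} holds for $Q_{n,K}$. By \eqref{limits},
$$
\chi_f^+(\om)\le\lam(1-\dl/2),\qquad\chi_f^-(\om)\le\lam(1-\du/2).
$$
The opposite inequalities follow from \eqref{limits} and the next claim: for all $\eps,A>0$ there is $K$ such that, for large $n$,
\begin{equation}\label{claim}
e^{(\lam-\eps)n}\Theta(e^{-(\lam+\eps)n})\le3Q_{n,K}+e^{-An}.
\end{equation}

Let $g$ attain the minimum in $Q_{n,K}$. The point is to bound $g$ by an exponential whose rate does not depend on $K$. We have
$$
|gc_n|_{n,K}\le2|z_n|_{n,K}\le e^{\lam n+o(n)}.
$$
For real $\tau$ the inverse of $\Cc_n$ is its adjugate multiplied by $\overline{\det\Cc_n}$. By \eqref{triv} and the Leibniz rule, $|\Cc_n^{-1}|_{n,K}\le e^{(2m-1)\lam n+o(n)}$. Hence $|gc|_{n,K}\le e^{2m\lam n+o(n)}$. The first coordinate of $c$ is a fixed function with at most a simple zero at $\om$. Dividing by it gives
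$$
|g|_{n,K-1}\le e^{(2m+1)\lam n+o(n)}.
$$

Let $\widetilde g$ be the Taylor polynomial of $g$ of degree $K-1$ at $\om$. Then $|z_n-\widetilde gc_n|_{n,K-1}\le Q_{n,K}$. On $B(\om,e^{-\lam n})$ the $K$-th derivative of $z_n-\widetilde gc_n$ is at most $e^{(K+2m+1)\lam n+o(n)}$. By Taylor's formula,
$$
\|z_n-\widetilde gc_n\|\le3Q_{n,K}+e^{((2m+1)\lam-K\eps)n+o(n)}\qquad\text{on }B(\om,e^{-(\lam+\eps)n}).
$$
For $K\eps>(2m+1)\lam+A$ this and \eqref{useupper} give \eqref{claim}. \qed

\subsection{Proof of Theorem~\ref{th6}}
Define
$$
W_N(\tau)=\max\Big|\sum_{j:\,v_j=a}\e\big(-\tau(s_{v_1}+\dots+s_{v_{j-1}})\big)\Big|,
$$
the maximum being over the letters $a$ and the subwords $v$ of length at most $N$ of sequences in $X_\ba$. Clearly $1\le W_N\le N$. Such a word is a union of tiles of levels $j\le(1+o(1))\lam^{-1}\log N$, with at most $2L_{j+1}/\ell_j=e^{o(j)}$ tiles of level $j$. A tile of level $j$ contributes at most $\|\Cc_j(\tau)\|$ to the sum. Since $\chi_\om\ge0$, this gives the first of the bounds
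\begin{equation}\label{W}
W_N(\om)\le N^{\chi_\om/\lam+o(1)},\qquad W_N(\tau)\le(1+CN|\tau-\om|)\,W_N(\om);
\end{equation}
the second is summation by parts.

For $x\in[0,1)$ denote by $(x_j)_{j\in\Z}$ its itinerary under $T$.

\begin{lemma}\label{jump}
Let $N\ge1$ and $\tau\in\R$. Suppose that $u:[0,1)\to\C$ depends only on $x_{-N},\dots,x_N$, and that
\begin{equation}\label{almost}
|z_{x_0}(\tau)-u(x)+\e(-\tau s_{x_0})u(Tx)|\le\eta\qquad\text{for all }x,
\end{equation}
where $z_a(\tau)$ is the $a$-th coordinate of $z(\tau)$. Then $\dist(z(\tau),\C c(\tau))\le CNW_{N+2}(\tau)\,\eta$, with $C$ depending only on $m$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of left endpoints of the intervals $I_a$, and let $q_*\in\Delta\setminus\{0\}$ be the point with $Tq_*=0$. The function $u$ is a right-continuous step function. Its jump $J(x)=u(x)-u(x-)$, $x>0$, vanishes unless $x=T^jq$ with $q\in\Delta$ and $|j|\le N$. For $x\notin\Delta$, subtracting from the expression in \eqref{almost} its left limit gives
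\begin{equation}\label{prop}
|J(x)-\e(-\tau s_{x_0})J(Tx)|\le2\eta.
\end{equation}
Consider the $2(m-1)$ orbit segments
$$
(T^jq)_{-N-1\le j\le0},\quad q\in\Delta\setminus\{0\},\qquad\text{and}\qquad(T^jq)_{1\le j\le N+1},\quad q\in\Delta\setminus\{q_*\}.
$$
By Keane's condition they are disjoint, avoid $0$, and contain all the jumps. Only the last point of a segment can belong to $\Delta$, and $J$ vanishes at one end of each segment.

On a segment $r_0,r_1,\dots$ write $J(r_j)=\e(\tau t_j)\widetilde J_j$, where $t_j$ is the flow time from $r_0$ to $r_j$. By \eqref{prop}, the sequence $\widetilde J_j$ has total variation at most $2(N+1)\eta$. It vanishes at one end, so it is bounded by the same number.

Let $E$ be one of the intervals $I_a$ or $TI_a$. The partial sums of $\mathbf 1_E(r_j)\e(\tau t_j)$ are bounded by $W_{N+2}(\tau)$; for $E=TI_a$ use the itinerary of $T^{-1}r_0$. Summation by parts shows that the sum of all jumps in $E$ is $O(NW_{N+2}(\tau)\eta)$.

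For $q\in\Delta\cup T\Delta$ the interval $[0,q)$ is a disjoint union of at most $m$ intervals $E$, and a single jump is $O(N\eta)$. Hence $u(q)=u(0)+O(NW_{N+2}(\tau)\eta)$. Inequality \eqref{almost} at the points of $\Delta$ now gives $z(\tau)=u(0)c(\tau)+O(NW_{N+2}(\tau)\eta)$.
\end{proof}

Let $u(x)$ be the integral defining $u_{\rho,\tau}$ at the beginning of the tile of $x$, restricted to $|t|\le\rho^{-1-\eps}$. It depends on $x_{-N},\dots,x_N$, with $N\asymp\rho^{-1-\eps}$. Apply \eqref{split} to a tile of level $0$, together with \eqref{tails} and Lemma~\ref{sup}. We obtain \eqref{almost} with $\eta=C(\rho^{-\eps}\Theta_\tau(\rho)+\rho^A)$. Thus, for small $\rho$ and all $\tau$,
\begin{equation}\label{dual2}
\dist(z(\tau),\C c(\tau))\le CNW_{N+2}(\tau)\big(\rho^{-\eps}\Theta_\tau(\rho)+\rho^A\big).
\end{equation}
As $W_N\le N$ and $\eps,A$ are arbitrary, \eqref{dual} follows. Outside $Z_f$ the left side of \eqref{dual} is continuous and positive, which gives \eqref{reverse}.

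Suppose that $Z_f\ne\R$. Then some $2\times2$ minor of $(z,c)$ is a non-zero entire function. It is unchanged when $z$ is replaced by $z-gc$. Hence $Z_f$ is discrete and $k=k_f(\om)$ is finite. Choose $g$ with $z-gc=(\tau-\om)^k\widetilde z$, where $\widetilde z$ is entire and $\widetilde z(\om)\ne0$.

The entries of $\Cc_n(\tau)$ are among the sums defining $W_N(\tau)$, with $N=\max_a|\zeta^{[n]}(a)|$. By \eqref{W},
$$
\|z_n-gc_n\|\le e^{(\chi_\om-k\lam)n+o(n)}\qquad\text{on }B(\om,e^{-\lam n}).
$$
Theorem~\ref{th4} gives the first inequality in \eqref{band}.

For the last inequality we claim that each small interval $B(\om,\rho)$ contains a point $\tau$ with $\dist(z(\tau),\C c(\tau))\ge C^{-1}\rho^k$. If $k=0$, take $\tau=\om$. If $k\ge1$, write $c=(\tau-\om)^j\widetilde c$ with $j\in\{0,1\}$ and $\widetilde c(\om)\ne0$. Maximality of $k$ forces $\widetilde z(\om)\notin\C\widetilde c(\om)$, so $\tau=\om+\rho/2$ will do.

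At this point $\tau$, \eqref{W} gives $W_{N+2}(\tau)\le\rho^{-\chi_\om/\lam-O(\eps)}$ for $N\asymp\rho^{-1-\eps}$. Then \eqref{dual2}, with $A$ large, yields
$$
\Theta_\om(2\rho)\ge\rho^{\,k+1+\chi_\om/\lam+O(\eps)}
$$
for all small $\rho$. This proves \eqref{band}. \qed

\subsection{Proof of Theorems~\ref{th1}, \ref{th2} and \ref{th3}}
By (A1$'$) there are $n'<n$, with $n'/n\to1$, such that the matrix of $\zeta_{n'+1}\circ\dots\circ\zeta_n$ is strictly positive. Then $\max_a|\zeta^{[n']}(a)|\le\min_a|\zeta^{[n]}(a)|$, and (H1) follows from (A2).

Positivity also implies that each interval exchanged by $T_{n'}$ is at least as long as $I^{(n)}$. Hence $I^{(n)}$ lies in the leftmost of these intervals, and also in the leftmost of their images. The first inclusion fixes the first letter of every return word, and the second fixes the last letter. This proves (H2). Theorems~\ref{th1} and \ref{th2} now follow from Theorem~\ref{th5}.

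For Theorem~\ref{th3} it remains to show that $Z_f=\R$ only for constant $f$. Almost surely the induction can be run backwards, with heights tending to zero. These heights are positive integer combinations, possibly with negative coefficients, of the numbers $s_a$; so the $s_a$ do not lie in a discrete subgroup of $\R$. Thus $c(\tau)\ne0$ for $\tau\ne0$. If $Z_f=\R$, then $\|z(\tau)\|_{0,\tau}=0$ for all $\tau\ne0$. By Lemma~\ref{upper}, $\sigma_f$ is carried by $\{0\}$, and $f$ is constant by ergodicity. \qed

\section{Proof of other results}\label{sec-other}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(i) The matrix with columns $e^{-\chi_in}\Cc_n(\om)v_i$ has norm at most $e^{o(n)}$ and determinant of constant non-zero modulus. Its inverse therefore has norm at most $e^{o(n)}$. Hence, uniformly in $x$,
\begin{equation}\label{normal}
\Big\|\Cc_n(\om)\sum_ix_iv_i\Big\|=e^{o(n)}\max_i|x_i|e^{\chi_in}.
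\end{equation}

Fix $K$. We construct vector polynomials $P_i$ with $P_i(\om)=v_i$ and $|\Cc_nP_i|_{n,K}\le e^{\chi_in+o(n)}$, choosing their derivatives at $\om$ one at a time. Suppose that those of order less than $k$ have been chosen. Then $F_n=\Cc_nP_i$ satisfies \eqref{rec} with $b=\chi_i$, and $E_n$ does not depend on $P_i^{(k)}(\om)$. Write $F_n^{(k)}(\om)=\Cc_n(\om)\sum_qx_q(n)v_q$ and $\theta=\chi_i+k\lam$. By \eqref{normal},
$$
|x_q(n+1)-x_q(n)|\le e^{(\theta-\chi_q)n+o(n)}.
$$
Take $x_q(0)=0$ if $\chi_q\le\theta$, and otherwise choose $x_q(0)$ so that $x_q(n)\to0$. In both cases $|x_q(n)|\le e^{(\theta-\chi_q)n+o(n)}$, which completes the step.

The jets $P_{i,k}=(\tau-\om)^kP_i$, $0\le k\le K$, form a basis of the space of $K$-jets, and their exponents are at most $\chi_i-k\lam$. These numbers add up to the growth rate of the determinant of the jet cocycle. The argument for \eqref{normal} therefore gives, uniformly in $x$,
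\begin{equation}\label{normal2}
\Big|\Cc_n\sum x_{i,k}P_{i,k}\Big|_{n,K}=e^{o(n)}\max_{i,k}|x_{i,k}|e^{(\chi_i-k\lam)n}.
\end{equation}

The coordinates of the jets $z-gc$ fill an affine subspace $\mathcal X$. For $K\ge k_f(\om)$ it does not contain $0$. By \eqref{normal2}, $\beta_K$ is one of the numbers $\chi_i-k\lam$. The projection of $\mathcal X$ to the coordinates with $\chi_i-k\lam\ge\beta_K$ is an affine subspace not containing $0$, so it stays at a positive distance from $0$. Hence $Q_{n,K}=e^{\beta_Kn+o(n)}$. By Theorem~\ref{th1}, $\dl=\du$. By Theorems~\ref{th2} and \ref{th3}, the common value is $2-2\beta_K/\lam$ for $K\ge k_f(\om)+2$.

(ii) Under the Masur--Veech measure, given $T$, the vector $\vec s$ has an absolutely continuous law on Veech's rational subspace $H(\pi)$, up to the normalization of area. The skew product preserves the product of the law of $\ba$ with Haar measure on the corresponding tori, see \cite{RS25}. By the theorems of Oseledets and Fubini, for a.e.\ surface Lebesgue-a.e.\ $\om$ is regular.

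At a.e.\ $\om$ we also have $\chi_1\le\lam/2$ by \cite[Corollary 3.8(i)]{BS20}, and $\chi_m=-\chi_1$ by \cite[Main Theorem]{RS25}. If $\om\notin Z_f$, it follows that $\beta_0\ge\chi_m\ge\chi_1-\lam$. Expanding in the basis $P_{i,k}$ shows that
$$
\beta_0\le\beta_K\le\max\{\beta_0,\chi_1-\lam\}.
$$
So $\beta_K=\beta_0$ for all $K$, which proves the formula.

Finally, $c_n(\om)$ is bounded, and by Poincar\'e recurrence it almost surely does not tend to $0$. Its exponent is therefore zero, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of the assertions of Example~\ref{ex}]
The functionals $\psi\mapsto\widehat\psi^{(k)}(0)$ are linearly independent on smooth functions, so any jet of $z$ can be prescribed. Take $K=1$, and give $f_1$ and $f_2$ the jets $P_{m,0}$ and $P_{m,0}+P_{2,1}$. In both cases $z(0)=v_m$. Since $c(0)=0$, we have $k_f(0)=0$.

For $f_1$ we have $\beta_1\le-\lam$, so $\dl\ge4$ by Theorem~\ref{th2}. In particular $f_1$ is not constant, since $z(0)\neq0$ and $\sigma_{f_1}$ has no atom at $0$. Theorem~\ref{th3} gives $\du\le4$.

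The jet of $f_2$ has exponent $\chi_2-\lam\in(-\lam,0)$ by \eqref{normal2}. The $1$-jet of $gc_n$ at $0$ is $2\pi ig(0)\tau\vec s^{\,(n)}$, which either vanishes or has exponent $0$. Hence $\beta_1=\chi_2-\lam$. Theorem~\ref{th2} and Corollary~\ref{cor1}(i) give $d(\sigma_{f_2},0)=4-2\chi_2/\lam$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Conditions (H1) and (H2) do not involve $\vec s$. By the Masur--Veech case, they hold for Lebesgue-a.e.\ exchange. Take $\vec s=(1,\dots,1)$, and let $\psi_a$ be the value $\varphi_a$ of $\varphi$ on $I_a$. Then $\sigma_f$ is the periodic lift of $\sigma_\varphi$, multiplied by $(\sin\pi\tau/\pi\tau)^2$. The vector $c(\tau)$ is a multiple of $(1,\dots,1)$, while $\pm z(\tau)$ is $(\varphi_a)_{a\in\Ak}$ times a number of modulus $|\sin\pi\tau/\pi\tau|$. So the left side of \eqref{dual} is bounded below for $|\om|\le1/2$, and the corollary follows.
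\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. E. Anderson and I. F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BG} M. Baake and U. Grimm, \emph{Scaling of diffraction intensities near the origin: some rigorous results}, J. Stat. Mech. (2019), 054003.

\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss, \emph{Spectra of stationary processes on $\Z$}, arXiv:1701.03407.

\bibitem{BS20} A. I. Bufetov and B. Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. 141 (2020), 165--205; arXiv:1802.04783.

\bibitem{BS21} A. I. Bufetov and B. Solomyak, \emph{H\"older regularity for the spectrum of translation flows}, J. \'Ec. polytech. Math. 8 (2021), 279--310.

\bibitem{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, \emph{Ruelle spectrum of linear pseudo-Anosov maps}, J. \'Ec. polytech. Math. 6 (2019), 811--877.

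\bibitem{Fo02} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.

\bibitem{Fo22} G. Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur. Math. Soc. 24 (2022), 4225--4276.

\bibitem{Hof} A. Hof, \emph{On scaling in relation to singular spectra}, Comm. Math. Phys. 184 (1997), 567--577.

\bibitem{KL} M. N. Kolountzakis and N. Lev, \emph{On non-periodic tilings of the real line by a function}, arXiv:1505.06833.

\bibitem{OSST} E. C. O\u{g}uz, J. E. S. Socolar, P. J. Steinhardt and S. Torquato, \emph{Hyperuniformity and anti-hyperuniformity in one-dimensional substitution tilings}, Acta Cryst. A 75 (2019), 3--13.

\bibitem{RS23} H. Rajabzadeh and P. Safaee, \emph{Nondegeneracy of the spectrum of the twisted cocycle for interval exchange transformations}, arXiv:2309.05175.

\bibitem{RS25} H. Rajabzadeh and P. Safaee, \emph{Twisted cocycle for interval exchange transformations: invariant structures and Lyapunov spectrum}, arXiv:2501.16824.

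\bibitem{Ro} D. Roca Gonz\'alez, \emph{Hyperuniformity of self-similar point processes}, arXiv:2310.20517.

\bibitem{So} B. Solomyak, \emph{On the Lyapunov spectrum of the twisted cocycle for substitutions}, arXiv:2502.14308.

\bibitem{Vi} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\end{thebibliography}

\end{document}
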